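\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Note}{Remark}

\def\K{{\mathcal K}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\la{\lambda}
\def\Om{\Omega}
\def\tr{\operatorname{tr}}
\renewcommand\Re{\operatorname{Re}}

\title{Spectral properties of the Fox--Li operator on planar apertures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the round-trip operator of an open resonator whose mirrors have arbitrary centrally symmetric Lipschitz
shapes, so that the variables do not separate. For any curvatures, plane mirrors included, and any Fresnel number, its
root functions are proved to be complete unless the ratio of the sizes of the mirrors lies in a set of capacity zero.
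A finer estimate shows that the operator is then the sum of its mode expansion, which converges with parentheses in the
operator norm. The completeness theorem extends to holomorphic families of continuous mirror profiles, and in that class
exceptional values of the parameter do occur.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the integral operator
\begin{equation}\label{eq:K}
\K=F^Tw_2Fw_1,\qquad (Ff)(y)=\int_{\Om_1}e^{-ic\,x\cdot y}f(x)\,dx,\quad y\in\Om_2,
\end{equation}
in the space $L_2(\Om_1)$. Here $c>0$, the sets $\Om_1,\Om_2\subset\bR^2$ are bounded and open, $F^T$ is the transposed
operator, and $w_j$ denotes multiplication by a complex function on $\Om_j$. In the theory of Fox and Li \cite{FL} the
operator $\K$ describes a round trip of light between two mirrors, and its eigenfunctions are the modes of the
resonator. Let the mirrors $a_1\Om_1$ and $a_2\Om_2$ have radii of curvature $R_1$ and $R_2$, let $L$ be the distance
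between them, and let $\kappa$ be the wave number. Up to a constant factor and a unitary similarity, the round trip is
given by \eqref{eq:K} with
\begin{equation}\label{eq:sph}
\begin{gathered}
w_1(x)=\exp(icg_1\rho|x|^2),\qquad w_2(y)=\exp(icg_2\rho^{-1}|y|^2),\\
c=\kappa a_1a_2/L,\qquad \rho=a_1/a_2,\qquad g_j=1-L/R_j
\end{gathered}
\end{equation}
(see \cite{KL}). The number $c/2\pi$ is the Fresnel number, and plane mirrors correspond to $g_1=g_2=1$.

Expansions in modes have been used in laser theory since the 1960s, although $\K$ is not normal and their validity is
far from evident. We take up the completeness problem for mirrors of general shape, where there is no reduction to one
variable. The sets $\Om_j$ are only required to be centrally symmetric and to satisfy the cone condition. Our main
result is Theorem 1: {\sl let the continuous functions $w_1,w_2$ depend holomorphically on a parameter $t$ and be
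positive and even for one value of $t$. Then, for all $t$ outside a set of logarithmic capacity zero, the root functions
of $\K$ are complete in $L_2(\Om_1)$, provided that $w_1,w_2$ have no zeros.} The exceptional set cannot be dropped from
this statement: for a spiral phase on an annulus there are no modes at all (Remark \ref{rm:spiral}).

We also consider the narrower class
\begin{equation}\label{eq:poly}
w_j=\exp\varphi_j,\qquad \varphi_j\ \text{a complex polynomial in two variables},
\end{equation}
which contains \eqref{eq:sph} and allows for tilt, astigmatism, aberrations and Gaussian reflectivity. For it we obtain
Theorem 2: {\sl for all $t$ outside a set of capacity zero there are radii $r_k\to\infty$ such that
$\|\K-\K\Pi_k\|\le r_k^{-1+o(1)}$, where $\Pi_k$ is the spectral projection onto the modes with eigenvalues
$|\mu|>1/r_k$.} Thus every field that has made one round trip is the sum of its mode series with parentheses.

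The functions \eqref{eq:sph} are positive and even at the unphysical value $\rho=i$. Both theorems therefore apply to
resonators with arbitrary prescribed $\Om_1,\Om_2,c,g_1,g_2$, for all size ratios $\rho>0$ outside a set of Hausdorff
dimension zero. This covers stable, plane-parallel and unstable resonators. For identical mirrors the theorems apply at
every Fresnel number, for all curvatures outside such a set.

The idea of the proof comes from the work of Savchuk and Shkalikov \cite{SS} on the complex Airy operator, which was
continued by Tumanov \cite{Tu}. They use Levinson's method. A function annihilating all eigenfunctions produces an entire
function, written as a quotient whose denominator is the characteristic function. The numerator and the denominator are
estimated against each other, and the bound is spread by the Phragm\'en--Lindel\"of principle. This gives completeness
beyond the reach of theorems of Keldysh type. We form the same quotient, with the Fredholm determinant as denominator.
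In our problem, however, no direction in the spectral plane is available from which to start. We start from a positive
value of the weights and spread the estimate in the parameter $t$. The quotient is then shown to grow at most like
$\exp(M\log^2r/(\log\log r)^2)$ along a sequence of circles, whereas a nonzero quotient must grow at least like
$\exp(\varepsilon\log^2r/\log\log r)$. The remaining factor $\log\log r$ decides the problem.

Earlier work on the operator \eqref{eq:K} falls into three groups. The first deals with confocal mirrors, $g_1=g_2=0$,
where the operator is self-adjoint and the modes are the generalized prolate functions of Slepian \cite{Sl}. The second
deals with the existence of eigenvalues. Newman and Morgan \cite{NM} proved that the equation for strip mirrors has at
least one, and further existence theorems are due to Cochran \cite{Co} and Hochstadt \cite{Ho}. The third group avoids
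the eigenfunctions. Landau \cite{La} studied approximate eigenvalues, and B\"ottcher, Brunner, Iserles and N\o rsett
\cite{BBIN} studied singular values; the latter paper also surveys what is known about the spectrum. The physical
consequences of non-normality are discussed by Siegman \cite{Si}. For mirrors of general shape we know of no earlier
completeness theorem outside the nearly confocal range, in which arguments based on the numerical range apply.

Three further ideas are borrowed. Subharmonic dependence on a parameter was used by Christiansen \cite{Ch1} to obtain
generic lower bounds for the number of resonances. Proposition \ref{pr:orbit} is modelled on the lower bounds of Agmon and
Nirenberg \cite{AN} for solutions of evolution equations. The second derivative estimated in the proof of Theorem 2 is
the variance of a linear statistic of a determinantal process; compare \cite{BD}.

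The results have two limitations. We do not prove that the exceptional set is empty for the family \eqref{eq:sph}, so an
individually prescribed resonator, such as one with two congruent plane mirrors, is not decided here. We also need the
central symmetry of the mirrors (see, however, Remark \ref{rm:nonsym}).

\section{Definition of the operator $\K$ and its basic properties}

By an \emph{aperture} we mean a nonempty bounded open set $\Om\subset\bR^2$ such that $\Om=-\Om$ and the cone condition
holds in the following form: each point of $\Om$ belongs to a closed parallelogram that lies in $\Om$ and is congruent to
a fixed one. Every bounded Lipschitz domain satisfies the cone condition. Holes and several components are allowed.

Fix apertures $\Om_1,\Om_2$ and a number $c>0$. The operator $F:L_2(\Om_1)\to L_2(\Om_2)$ is defined in \eqref{eq:K}, and
$$
(F^Th)(x)=\int_{\Om_2}e^{-ic\,x\cdot y}h(y)\,dy,\qquad x\in\Om_1 .
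$$
The symmetry of the apertures gives
\begin{equation}\label{eq:refl}
(F^*h)(x)=(F^Th)(-x),\qquad ((F^T)^*f)(y)=(Ff)(-y).
\end{equation}
The Fourier transform of a compactly supported function is entire, so all these operators are injective.

We always assume that $w_j\in C(\overline\Om_j)$, and the words ``has no zeros'' refer to $\overline\Om_j$. If $w_1,w_2$
have no zeros, then $\K$ is injective and has dense range. Root functions are the eigenfunctions and associated functions
corresponding to nonzero eigenvalues. The letters $M,M_1,\dots$ stand for positive constants, which may change from line
to line and never depend on the large parameters $E,m,n$. We write $s_j(\cdot)$ for singular values and put
$$
\sigma_j=s_j(F)^2,\qquad B_0(E)=\sum_j\log(1+e^E\sigma_j),\qquad \ell(E)=\frac{E}{\log E}.
$$

\begin{Proposition}\label{pr:sing}
The operator $F$ is of trace class, and for $E\ge3$
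\begin{equation}\label{eq:count}
\#\{j:\sigma_j\ge e^{-E}\}\le M\ell(E)^2,\qquad B_0'(E)\le M\ell(E)^2 .
\end{equation}
\end{Proposition}

\begin{proof}
Let $F_m$ be the operator with kernel $\sum_{l<m}(-ic\,x\cdot y)^l/l!$. Its range consists of polynomials of degree less
than $m$, so its rank is at most $m(m+1)/2$. The kernel of $F-F_m$ is bounded by $M^m/m!$. Hence
$s_j(F)\le M_1^m/m!$ for $j>m(m+1)/2$, and $\sum s_j(F)<\infty$. For $m=\lceil\ell(E)\rceil$ we have
$2\log(m!/M_1^m)=(2+o(1))E$, which gives the first estimate. If $\sigma_j<e^{-2E}$, then $e^E\sigma_j\le s_j(F)$. Therefore
$$
B_0'(E)=\sum_j\frac{e^E\sigma_j}{1+e^E\sigma_j}\le\#\{j:\sigma_j\ge e^{-2E}\}+\sum_js_j(F)\le M\ell(E)^2 .\qedhere
$$
\end{proof}

Since $B_0'$ increases, it follows that for each fixed $a>0$
\begin{equation}\label{eq:shift}
B_0(E+a)-B_0(E-a)\le M\ell(E)^2,\qquad E\ge3 .
\end{equation}

The next statement is the only place where the cone condition is used.

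\begin{Proposition}\label{pr:markov}
Let $G$ be one of the operators $F,F^T,F^*$, and let $q$ be a polynomial of degree at most $d$. Then for all $h$ and all
integers $m\ge1$
\begin{equation}\label{eq:markov}
\|G(qh)\|\le M\bigl(m^{4d}\|Gh\|+e^{-m}\|h\|\bigr).
\end{equation}
The constant can be chosen uniformly when the coefficients of $q$ stay bounded.
\end{Proposition}

\begin{proof}
The three cases are alike, so let $G=F$. Let $p$ be a polynomial of degree less than $m$. On the square $[-1,1]^2$,
expansion in products of Legendre polynomials gives $\max|p|\le\frac12m^2\|p\|_{L_2}$, and Markov's inequality gives
$\max|\partial_ip|\le m^2\max|p|$. Transferring these estimates to the parallelograms in the cone condition, we get
$|\nabla p(y)|\le Mm^4\|p\|_{L_2(\Om_2)}$ for all $y\in\Om_2$. Put $Q=q(ic^{-1}\nabla)$. By iteration,
$\|Qp\|\le Mm^{4d}\|p\|$ in $L_2(\Om_2)$.

We have $F(qh)=QFh$. The kernel of $F-F_m$ and its derivatives in $y$ of order at most $d$ are bounded by $M^m/m!$.
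Taking $p=F_mh$, we obtain
$$
\|F(qh)\|\le Mm^{4d}\|F_mh\|+\frac{M_1^m}{m!}\|h\|\le Mm^{4d}\|Fh\|+\frac{M_2^m}{m!}\|h\| .
$$
Finally, $M_2^m/m!\le M_3e^{-m}$.
\end{proof}

The characteristic function of $\K$ is its Fredholm determinant $D(\la)=\det(I-\la\K)$. If $\mu_j$ are the nonzero
eigenvalues of $\K$, repeated according to algebraic multiplicity, then by Jensen's formula
\begin{equation}\label{eq:N}
N(E):=\frac1{2\pi}\int_0^{2\pi}\log|D(e^{E+i\theta})|\,d\theta=\sum_j\log^+(e^E|\mu_j|).
\end{equation}
We shall compare $N(E)$ with the quantity
$$
B(E;w)=\sum_j\log(1+y_j),\qquad y_j=e^Es_j(X)^2,\qquad X=|w_2|^{1/2}F|w_1|^{1/2}.
$$
Note that
\begin{equation}\label{eq:compare}
\min|w_1|\,\min|w_2|\;\sigma_j\le s_j(X)^2\le\max|w_1|\,\max|w_2|\;\sigma_j .
\end{equation}

\begin{Proposition}\label{pr:upper}
For $|\la|=e^E$ we have $|D(\la)|\le e^{B(E;w)}$. If $w_1$ has no zeros, then also
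\begin{equation}\label{eq:numer}
\|D(\la)(I-\la\K)^{-1}\|\le Me^{B(E;w)} .
\end{equation}
\end{Proposition}

\begin{proof}
Write $w_j=|w_j|u_j$ with $|u_j|=1$, and put $A=X^Tu_2Xu_1$. The identity $\det(I-ST)=\det(I-TS)$ gives
$D(\la)=\det(I-\la A)$. If $w_1$ has no zeros, then $A=|w_1|^{1/2}\K|w_1|^{-1/2}$. For any trace class operator $A$, both
$|\det(I-\la A)|$ and $\|\det(I-\la A)(I-\la A)^{-1}\|$ are at most $\prod_j(1+|\la|s_j(A))$; see
\cite[Ch.~IV, \S1, and Ch.~V, Theorem 5.1]{GK}. Since $s_j(X^T)=s_j(X)$, Horn's inequality \cite[Ch.~II, \S4]{GK} gives
$\prod_{j\le n}s_j(A)\le\prod_{j\le n}s_j(X)^2$ for all $n$. The function $\log(1+|\la|e^x)$ is convex and increasing in
$x$, so $\sum\log(1+|\la|s_j(A))\le B(E;w)$.
\end{proof}

\begin{Proposition}\label{pr:ref}
If $w_1$ and $w_2$ are positive and even, then
$$
N(E)\ge B(E;w)-4\sum_j\frac{y_j}{(1+y_j)^2}.
$$
\end{Proposition}

\begin{proof}
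In this case $\K$ is similar to $X^TX$. Let $J$ be the reflection $f(x)\mapsto f(-x)$. By \eqref{eq:refl} and the
evenness of the weights, $X^TX=JX^*X$, and $J$ commutes with $X^*X$. Hence $|\mu_j|=s_j(X)^2$ and
$N(E)=\sum\log^+y_j$. It remains to observe that $\log(1+y)-\log^+y\le\min(y,1/y)\le4y/(1+y)^2$ for $y>0$.
\end{proof}

We now show that a field cannot leave the resonator too quickly.

\begin{Proposition}\label{pr:orbit}
Suppose that $w_1,w_2$ have no zeros. For each $f\ne0$ there is a constant $M$ such that
\begin{equation}\label{eq:orbit}
\|\K^nf\|\ge\exp(-Mn^2\log n),\qquad n\ge2 .
\end{equation}
\end{Proposition}

\begin{proof}
Put $f_0=f$, $f_{j+1}=F(w_1f_j)$ for even $j$, and $f_{j+1}=F^T(w_2f_j)$ for odd $j$. Then $f_{2n}=\K^nf$, no $f_j$
vanishes, and the ratios $\tau_j=\|f_{j+1}\|/\|f_j\|$ are bounded. By the Weierstrass theorem there are polynomials
$q_1,q_2$ with $|q_iw_i-1|\le1/2$ on $\overline\Om_i$. Let their degrees be at most $d$. For even $j$, using
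\eqref{eq:refl} and then \eqref{eq:markov}, we get
\begin{align*}
\tfrac12\|f_{j+1}\|^2&\le\bigl|\bigl(q_2w_2f_{j+1},F(w_1f_j)\bigr)\bigr|\le M\|f_j\|\,\|F^T(q_2w_2f_{j+1})\|\\
&\le M\|f_j\|\bigl(m^{4d}\|f_{j+2}\|+e^{-m}\|f_{j+1}\|\bigr).
\end{align*}
For odd $j$ the same computation applies with the mirrors interchanged. Thus
$$
\tau_j\le M_1(m^{4d}\tau_{j+1}+e^{-m})\qquad\text{for all } j\ge0,\ m\ge1,
$$
and we may assume that $M_1\ge\sup\tau_j$. Put $\beta_j=1+\log(M_1/\tau_j)\ge1$ and take $m=\lceil\beta_j\rceil$. Then
$M_1e^{-m}\le\tau_j/2$, so $\tau_j\le2M_1m^{4d}\tau_{j+1}$. Consequently
$$
\beta_{j+1}\le\beta_j+M_2\log(1+\beta_j).
$$
As $\log(1+\beta)\le\sqrt\beta$, we first obtain $\sqrt{\beta_{j+1}}\le\sqrt{\beta_j}+M_2/2$, and so
$\beta_j\le M(j+1)^2$. Substituting this in the logarithm and summing gives $\beta_j\le Mj\log j$ for $j\ge2$. The
estimate \eqref{eq:orbit} follows from $\|\K^nf\|=\|f\|\prod_{j<2n}\tau_j$.
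\end{proof}

Finally, we record a known fact from potential theory. A set is called \emph{polar} if it has logarithmic capacity zero.
Countable unions of polar sets are polar, and polar sets have Hausdorff dimension zero.

\begin{Proposition}\label{pr:polar}
Let the functions $v_k$ be subharmonic in a domain $U\subset\bC$ and uniformly bounded above on its compact subsets. If
$\inf_kv_k(t_0)>-\infty$ for some $t_0\in U$, then $\limsup_kv_k(t)>-\infty$ for all $t\in U$ outside a polar set.
\end{Proposition}

\begin{proof}
By the Brelot--Cartan theorem \cite[\S3.4]{Ra}, the upper semicontinuous regularization $V_m$ of $\sup_{k\ge m}v_k$ is
subharmonic and coincides with this supremum outside a polar set. The functions $V_m$ decrease to a subharmonic function
that is finite at $t_0$. Such a function equals $-\infty$ only on a polar set \cite[\S3.5]{Ra}.
\end{proof}

\section*{The completeness theorem for the operator $\K$}

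From now on the weights depend on a parameter $t$, and we write $w(t)$, $\K_t$, $D(\la,t)$ and $N(E,t)$.

\begin{Theorem}\label{tm:1}
Let $\Om_1,\Om_2$ be apertures, let $c>0$, and let $t\mapsto w_j(t)$, $j=1,2$, be holomorphic maps from a domain
$U\subset\bC$ to $C(\overline\Om_j)$. Suppose that $w_1(t_0)$ and $w_2(t_0)$ are positive and even for some $t_0\in U$.
Then there is a polar set $\mathcal P$ with the following property. If $t\in U\setminus\mathcal P$ and $w_1(t),w_2(t)$
have no zeros, then the root functions of $\K_t$ are complete in $L_2(\Om_1)$.
\end{Theorem}

\begin{proof}
The proof has four steps. In the first we attach an entire quotient $\Phi$ to a function that annihilates the root
functions. In the second we bound its denominator from below and define $\mathcal P$. In the third we estimate $\Phi$,
and in the fourth we show that this estimate contradicts Proposition \ref{pr:orbit}.

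\medskip\noindent\textit{Step 1.} Fix $t$ such that $w_1,w_2$ have no zeros, and consider the bilinear form
$[f,h]=\int_{\Om_1}fhw_1\,dx$. We have
$$
[\K f,h]=\int_{\Om_2}F(w_1f)\,F(w_1h)\,w_2\,dy=[f,\K h].
$$
So $\K$ is symmetric with respect to this form, and so are its Riesz projections $P_\mu$, $\mu\ne0$. Suppose that the root
functions are not complete. Then there is $f\ne0$ such that $[f,h]=0$ for every root function $h$. For arbitrary $h$ we
get $[P_\mu f,h]=[f,P_\mu h]=0$, so $P_\mu f=0$ for all $\mu\ne0$. Hence all singularities of
\begin{equation}\label{eq:Phi}
\Phi(\la)=(I-\la\K)^{-1}f=\frac{\Phi_0(\la)}{D(\la)}
\end{equation}
are removable. Thus $\Phi$ is an entire vector function with Taylor coefficients $\K^nf$. By \eqref{eq:numer},
\eqref{eq:compare} and \eqref{eq:shift}, the numerator satisfies
\begin{equation}\label{eq:Phi0}
\log\|\Phi_0(\la)\|\le B_0(E)+M\ell(E)^2,\qquad|\la|=e^E,\quad E\ge3 .
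\end{equation}

\medskip\noindent\textit{Step 2.} The map $t\mapsto\K_t$ is holomorphic in the trace norm, so $D$ is holomorphic in
$\bC\times U$. The integral in \eqref{eq:N} is therefore subharmonic in $t$. Put
$$
v_E(t)=\frac{N(E,t)-B_0(E)}{\ell(E)^2},\qquad E=3,4,\dots
$$
By Proposition \ref{pr:upper}, \eqref{eq:compare} and \eqref{eq:shift}, these functions are uniformly bounded above on
compact subsets of $U$. At $t_0$ we use Proposition \ref{pr:ref}. By \eqref{eq:compare}, for a suitable $a>0$,
$$
B(E;w(t_0))\ge B_0(E-a),\qquad\sum_j\frac{y_j}{(1+y_j)^2}\le\sum_j\frac{y_j}{1+y_j}\le B_0'(E+a).
$$
Together with \eqref{eq:count} and \eqref{eq:shift}, this gives $v_E(t_0)\ge-M$. By Proposition \ref{pr:polar} there is a
polar set $\mathcal P$ such that, for each $t\notin\mathcal P$,
\begin{equation}\label{eq:denom}
N(E,t)\ge B_0(E)-M\ell(E)^2
\end{equation}
for an unbounded set of values of $E$. The constant and this set depend on $t$.

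\medskip\noindent\textit{Step 3.} Suppose that the parameter in Step 1 lies outside $\mathcal P$. Let $E$ be large and
satisfy \eqref{eq:denom}, and put $r=e^E$. Averaging $\log\|\Phi\|=\log\|\Phi_0\|-\log|D|$ over the circle $|\la|=r$ and
using \eqref{eq:Phi0}, we see that the terms $B_0(E)$ cancel:
$$
\frac1{2\pi}\int_0^{2\pi}\log\|\Phi(re^{i\theta})\|\,d\theta\le M\ell(E)^2 .
$$
Since $\|f\|\le(1+|\la|\,\|\K\|)\|\Phi(\la)\|$, the subharmonic function $\log\|\Phi\|+2E$ is nonnegative on this circle.
The Poisson kernel is at most $3$ in the disc $|\la|\le r/2$, and $E=O(\ell(E)^2)$. Hence
\begin{equation}\label{eq:Phiest}
\max_{|\la|\le r/2}\log\|\Phi(\la)\|\le M_1\ell(E)^2 .
\end{equation}

\medskip\noindent\textit{Step 4.} Cauchy's inequalities give $\|\K^nf\|\le(r/2)^{-n}\exp(M_1\ell(E)^2)$. Comparing this
with \eqref{eq:orbit}, we obtain
$$
n(E-\log2)\le M_1\ell(E)^2+M_2n^2\log n,\qquad n\ge2,
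$$
where we may assume that $M_2\ge1$. Take $n=\lfloor\ell(E)/(2M_2)\rfloor$. Then $M_2n\log n\le E/2$, and so
$$
n(E/2-\log2)\le M_1\ell(E)^2 .
$$
The left-hand side is asymptotic to $\ell(E)^2\log E/(4M_2)$. Since $E$ can be arbitrarily large, this is a
contradiction. Theorem \ref{tm:1} is proved.
\end{proof}

\begin{Note}\label{rm:spiral}
The set $\mathcal P$ need not be empty. Let $\Om_1=\Om_2=\{1<|x|<2\}$, let $\theta$ be the polar angle, and put
$w_1(t)=w_2(t)=1-t+te^{i\theta}$, $t_0=0$. At $t=1$ the weights are smooth and unimodular. The operator $F$ commutes with
rotations, so rotation through an angle $\alpha$ conjugates $\K_1$ to $e^{2i\alpha}\K_1$. The spectrum of $\K_1$ is thus
both countable and rotation invariant, and equals $\{0\}$. As $\K_1$ is injective, it has no eigenfunctions. The same
mechanism produces complex potentials without resonances \cite{Ch2}.
\end{Note}

\section*{The expansion theorem for the operator $\K$}

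\begin{Theorem}\label{tm:2}
In the setting of Theorem \ref{tm:1}, suppose that $w_j(t)=\exp\varphi_j(t)$, where $\varphi_j(t)$ are polynomials of
degree at most $d$ whose coefficients are holomorphic in $t\in U$. Then for each $t\in U$ outside a polar set there are a
constant $M$ and radii $r_k\to\infty$ such that
\begin{equation}\label{eq:res}
\|(I-\la\K_t)^{-1}\|\le r_k^{M/\log\log r_k},\qquad|\la|=r_k .
\end{equation}
If $\Pi_k$ is the sum of the Riesz projections of $\K_t$ for the eigenvalues $|\mu|>1/r_k$, then
\begin{equation}\label{eq:exp}
\|\K_t-\K_t\Pi_k\|\le r_k^{-1+M/\log\log r_k}.
\end{equation}
\end{Theorem}

\begin{proof}
We must reduce the error $\ell(E)^2$ in the preceding argument to $\ell(E)$. For this purpose the constant $B_0(E)$ is
replaced by a harmonic function of $t$. In Steps 1 and 2 we show that, for suitable $E$, the majorant $B(E;w)$ is almost
an affine function of $\log|w_1|$ and $\log|w_2|$. In Step 3 we bound the determinant from below in the mean, in Step 4
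we pass to whole circles, and in Step 5 we deduce \eqref{eq:exp}.

\medskip\noindent\textit{Step 1.} Put $h_j=-\log\sigma_j$, $A_j=(2+|h_j|)^{8d}$, and
$$
W(E)=\sum_j\min\{e^{h_j-E},\ 1,\ A_je^{E-h_j}\}.
$$
For a pair $\psi=(\psi_1,\psi_2)$ of real polynomials of degree at most $d$, let $b_E(\psi)=B(E;w)$ with
$w_j=e^{\psi_j}$. We claim that, uniformly for $\psi$ and $\chi$ in bounded sets of such pairs,
\begin{equation}\label{eq:second}
\Bigl|\frac{d^2}{ds^2}\,b_E(\psi+s\chi)\Big|_{s=0}\Bigr|\le MW(E).
\end{equation}

Let $Y=e^{E/2}e^{\psi_2/2}Fe^{\psi_1/2}$ and $R=(I+Y^*Y)^{-1}$. The operator $Y^*Y$ has an orthonormal eigenbasis
$\{e_j\}$ with eigenvalues $y_j$. By \eqref{eq:compare}, $M^{-1}e^{E-h_j}\le y_j\le Me^{E-h_j}$. In particular,
\begin{equation}\label{eq:layer}
\sum_j\frac{y_j}{(1+y_j)^2}\le MW(E).
\end{equation}
Consider the function
$$
\gamma(s_1,s_2)=b_E(\psi_1+s_1\chi_1,\psi_2+s_2\chi_2)=\log\det(I+Z),\qquad Z=Y^*e^{s_2\chi_2}Ye^{s_1\chi_1}.
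$$
We have $\partial_1\gamma=\tr\bigl((I-(I+Z)^{-1})\chi_1\bigr)$. Differentiating again at $s_1=s_2=0$ gives
$$
\partial_1^2\gamma=\tr\bigl((I-R)\chi_1R\chi_1\bigr),\qquad\partial_1\partial_2\gamma=\tr(RY^*\chi_2YR\chi_1).
$$
The squared Hilbert--Schmidt norm of $YR$ is the sum in \eqref{eq:layer}, so $|\partial_1\partial_2\gamma|\le MW(E)$.
Since $0\le I-R\le I$ and $I-R\le Y^*Y$, we also have
$$
0\le\partial_1^2\gamma=\sum_j\frac{((I-R)\chi_1e_j,\chi_1e_j)}{1+y_j}
\le\sum_j\frac{\min\{M,\|Y\chi_1e_j\|^2\}}{1+y_j}.
$$
Apply \eqref{eq:markov} with $q=\chi_1$, $h=e^{\psi_1/2}e_j$ and $m=\lceil1+|h_j|\rceil$. The result is
$$
\|Y\chi_1e_j\|^2\le M(m^{8d}y_j+e^{E-2m})\le M_1A_je^{E-h_j}.
$$
Hence $\partial_1^2\gamma\le MW(E)$. Because $\gamma(0,s_2)=\log\det(I+YY^*e^{s_2\chi_2})$, the same argument with $Y^*$ in
place of $Y$ gives $0\le\partial_2^2\gamma\le MW(E)$. This proves \eqref{eq:second}.

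\medskip\noindent\textit{Step 2.} We show that there is a sequence $E_k\to\infty$, independent of $t$, for which
\begin{equation}\label{eq:W}
W(E_k)\le M\ell(E_k).
\end{equation}
Let $T$ be large. The integral of the $j$th term of $W$ over the whole $E$-axis equals $2+\log A_j$. By
\eqref{eq:count}, the terms with $h_j\le6T$ therefore contribute at most $M\ell(T)^2\log T=MT\ell(T)$ to
$\int_T^{2T}W(E)\,dE$. If $h_j>6T$ and $E\le2T$, then the $j$th term is at most $A_je^{-2h_j/3}\le Ms_j(F)$. These terms
contribute at most $MT$. So the mean of $W$ over $[T,2T]$ is at most $M\ell(T)$, and \eqref{eq:W} follows.

\medskip\noindent\textit{Step 3.} Put $\psi(t)=(\Re\varphi_1(t),\Re\varphi_2(t))$, and let $\Lambda_k$ be the differential of
$b_{E_k}$ at $\psi(t_0)$. It is a real linear functional of the coefficients of a pair of polynomials. Hence
$$
H_k(t)=b_{E_k}(\psi(t_0))+\Lambda_k\bigl(\psi(t)-\psi(t_0)\bigr)
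$$
is harmonic in $U$. Let $n_k$ be the value of $\Lambda_k$ on the pair of constants $(1,0)$. Replacing $E$ by $E+s$ amounts
to adding $s$ to $\psi_1$. Taylor's formula, \eqref{eq:second} and \eqref{eq:W} therefore give
\begin{equation}\label{eq:affine}
B(E_k+s;w(t))\le H_k(t)+n_ks+M\ell(E_k),\qquad|s|\le22,
\end{equation}
uniformly for $t$ in compact subsets of $U$. Consider the subharmonic functions
$$
v_k(t)=\frac{N(E_k,t)-H_k(t)}{\ell(E_k)}.
$$
By Proposition \ref{pr:upper} and \eqref{eq:affine}, they are uniformly bounded above on compact sets. By Proposition
\ref{pr:ref}, \eqref{eq:layer} and \eqref{eq:W}, we have $v_k(t_0)\ge-M$. Proposition \ref{pr:polar} now shows that for
each $t$ outside a polar set, after passing to a subsequence,
\begin{equation}\label{eq:mean}
N(E_k,t)\ge H_k(t)-M\ell(E_k).
\end{equation}

\medskip\noindent\textit{Step 4.} Fix such a $t$, and introduce the entire functions
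$$
G_k(z)=D(e^{E_k+z},t)\exp(-H_k(t)-n_kz).
$$
By Proposition \ref{pr:upper} and \eqref{eq:affine}, $\log|G_k(z)|\le M\ell(E_k)$ in the strip $|\Re z|\le22$. By
\eqref{eq:mean}, there is a purely imaginary point $z_k$ at which $\log|G_k(z_k)|\ge-M\ell(E_k)$.

We use the following case of the minimum modulus theorem \cite[Ch.~I, \S8, Theorem 11]{Le}. If $G$ is holomorphic for
$|z|\le8e$ and $G(0)=1$, then
$$
\log|G(z)|\ge-7\max_{|\zeta|=8e}\log|G(\zeta)|
$$
for $|z|\le4$, outside a family of discs whose radii have sum at most $1/2$. Apply it to $G(z)=G_k(z_k+z)/G_k(z_k)$. The
projections of the exceptional discs to the real axis have total length at most $1$. So there is $s\in[-1,1]$ for which
the segment $\{s+i\theta:|\theta|\le\pi\}$ misses them, and this segment lies in the disc $|z|\le4$. Put $r_k=e^{E_k+s}$.
We have shown that on the whole circle $|\la|=r_k$
$$
\log|D(\la,t)|\ge H_k(t)+n_ks-M\ell(E_k).
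$$
Dividing \eqref{eq:numer} by $|D|$ and using \eqref{eq:affine}, we obtain $\|(I-\la\K_t)^{-1}\|\le e^{M\ell(E_k)}$ on this
circle. This is \eqref{eq:res}.

\medskip\noindent\textit{Step 5.} The circle $|\mu|=1/r_k$ does not meet the spectrum, and the Riesz calculus gives
$$
\K_t(I-\Pi_k)=\frac1{2\pi i}\oint_{|\mu|=1/r_k}\mu(\mu I-\K_t)^{-1}\,d\mu .
$$
The integrand equals $(I-\la\K_t)^{-1}$ with $\la=1/\mu$. So \eqref{eq:exp} follows from \eqref{eq:res}, and Theorem
\ref{tm:2} is proved.
\end{proof}

\begin{Corollary}
Let $\Om_1,\Om_2$ be apertures, let $c>0$, and let the weights be given by \eqref{eq:sph}. The root functions of $\K$ are
complete, and \eqref{eq:res} and \eqref{eq:exp} hold, in each of the following cases:
\begin{enumerate}
\item[(a)] $g_1,g_2$ are arbitrary real numbers, and $\rho>0$ lies outside a polar set depending on the other data;
\item[(b)] $\Om_1=\Om_2$, $\rho=1$, and $g_1=g_2=g\in\bR$ lies outside a polar set depending on $\Om_1$ and $c$.
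\end{enumerate}
In case {\rm(b)} the root functions of the one-pass operator in $L_2(\Om_1)$ with kernel
$\exp\{\frac{ic}2(g|x|^2+g|y|^2-2x\cdot y)\}$ are complete as well. For arbitrary given apertures, curvatures, distance
and wave number, the root functions of $\K$ are complete for almost every pair of sizes $(a_1,a_2)$.
\end{Corollary}

\begin{proof}
In case (a) take $t=\rho$, $U=\bC\setminus\{0\}$ and $t_0=i$. Then $w_1(t_0)=e^{-cg_1|x|^2}$ and
$w_2(t_0)=e^{cg_2|y|^2}$ are positive and even. In case (b) take $t=g$, $U=\bC$ and $t_0=0$. The square of the one-pass
operator is similar to $\K$, and the root functions of a compact operator and of its square have the same linear span.

Riesz projections depend continuously on the operator. The distance from a fixed function to the span of the root
functions is therefore upper semicontinuous in $(c,\rho)$, and the set of pairs $(c,\rho)$ for which completeness holds is
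a $G_\delta$ set. The last assertion now follows from (a) and Fubini's theorem.
\end{proof}

\begin{Note}\label{rm:nonsym}
Central symmetry entered only through \eqref{eq:refl}, in Propositions \ref{pr:ref} and \ref{pr:orbit}. For the operator
$F^*w_2Fw_1$, which contains one more inversion of the image, both theorems hold without symmetry of $\Om_j$ and without
evenness of $w_j(t_0)$. Indeed, in Proposition \ref{pr:ref} this operator is similar to $X^*X$, and in Proposition
\ref{pr:orbit} the two passes are adjoint to each other. In Step 1 of the proof of Theorem \ref{tm:1} one works with the
adjoint operator, which is similar to $F^*\overline w_2F\overline w_1$ and has the same functions $N$ and $B$.
\end{Note}

\end{document}
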